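\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\up}[1]{\mathord{\uparrow}#1}

\title[Comeager hereditary families]{A direct proof that comeager hereditary families of compact sets are big}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banáš recently proved that a comeager hereditary family of compact subsets
of a Polish space always has a dense hereditary $G_\delta$ subfamily,
answering a question of Matheron and Zelený. We give a short proof which
defines such a subfamily by an explicit formula. It uses only the Baire
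category theorem and the fact that the Vietoris hyperspace is Polish.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a Polish space and $\K(X)$ is the hyperspace of its
compact subsets, including $\varnothing$, with the Vietoris topology. A
subfamily of $\K(X)$ is \emph{hereditary} if it contains all compact subsets
of each of its members. It is \emph{big}, in the terminology of~\cite{MZ05},
if it has a hereditary subfamily that is a dense $G_\delta$ in $\K(X)$.

Big families are comeager. Whether the converse holds for hereditary families
was posed by Matheron and Zelený as \cite[Problem~2.1]{MZ05} and again as
\cite[Problem~6.9]{MZ07}. They settled the coanalytic case
\cite[Theorem~2.2]{MZ05}, and the general case under the assumption that
$\omega_1^{L[x]}<\omega_1$ for all $x\in\omega^\omega$
\cite[Theorem~2.9]{MZ05}. The full answer, in ZFC, is due to
Banáš~\cite[Theorem~1.1]{B26}.

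\begin{theorem}[Banáš]\label{thm:main}
If $X$ is Polish and $\I\subseteq\K(X)$ is comeager and hereditary, then some
hereditary family $\G\subseteq\I$ is a dense $G_\delta$ subset of $\K(X)$.
\end{theorem}

The proof in \cite{B26} has three steps. A Baire category argument among the
supersets of a fixed compact set covers $\K(X)\setminus\I$ by countably many
exceptional families. Three lemmas and a proposition show that the closure of
each of these is relatively nowhere dense in every space
$\{K:|K|\leq n\}$, $n\geq1$. Finally, the characterization of big families in
\cite[Corollary~2.5]{MZ05} supplies the hereditary $G_\delta$.

We keep the first step and replace the other two by one elementary lemma. Let
$O\subseteq\K(X)$ be a nonempty basic open set, let $U\subseteq X$ be the
union of its members, and let $\U\subseteq\K(X)$ be dense and open. A compact
set $K$ avoids the corresponding exceptional family of \cite{B26} exactly when
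\[
K\subseteq U\quad\Longrightarrow\quad
K\subseteq L\text{ for some }L\in O\cap\U.
\]
This holds vacuously if $K\not\subseteq U$, so it need not pass to subsets of
$K$. The new point is to require instead that
\[
K\cap\cl U\subseteq L\text{ for some }L\in O\cap\U.
\]
This stronger condition is visibly hereditary, and it is also open and dense.
Thus we need neither the Matheron--Zelený characterization nor any analysis of
the spaces $\{K:|K|\leq n\}$.

The Baire argument in Section~\ref{sec:proof}, including its indexing by pairs
$(O,\U)$, is taken from \cite[Section~3]{B26}. Our check of openness adapts the
proof of \cite[Lemma~2.1]{B26}. Passing to a finite subset, as in our check of
density, is a standard device; compare \cite[Lemma~2.6(i)]{MZ05} and
\cite[Lemma~2.2]{B26}. No result of these papers is assumed below.

\section{A preliminary lemma}

The Vietoris topology is generated by the families $\{K:K\subseteq V\}$ and
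$\{K:K\cap V\neq\varnothing\}$ with $V\subseteq X$ open, and it is Polish
\cite[Theorem~4.25]{Ke95}. It has a basis consisting of the \emph{basic sets}
\[
\langle V_1,\ldots,V_k\rangle
=\{K\in\K(X):K\subseteq V_1\cup\dots\cup V_k
\text{ and }K\text{ meets every }V_i\},
\]
where $V_1,\ldots,V_k\subseteq X$ are open. We allow $k=0$, which gives
$\{\varnothing\}$. Directly from the definition, for $L,M\in\K(X)$,
\begin{equation}\label{eq:union}
L\in\langle V_1,\ldots,V_k\rangle,\ \ M\subseteq V_1\cup\dots\cup V_k
\quad\Longrightarrow\quad
L\cup M\in\langle V_1,\ldots,V_k\rangle.
\end{equation}

\begin{lemma}\label{lem:main}
Let $O=\langle U_1,\ldots,U_l\rangle$ be a nonempty basic set, write
$U=U_1\cup\dots\cup U_l$, and let $\U$ be a dense open subset of $\K(X)$. Then
\[
\G(O,\U)=\{K\in\K(X):K\cap\cl U\subseteq L\text{ for some }L\in O\cap\U\}
\]
is hereditary, open and dense.
\end{lemma}

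\begin{proof}
Heredity is clear.

\emph{Openness.} Suppose that $K\cap\cl U\subseteq L\in O\cap\U$. Take a basic
set with $L\in\langle V_1,\ldots,V_k\rangle\subseteq O\cap\U$. The compact
subsets of the open set
\[
V_1\cup\dots\cup V_k\cup(X\setminus\cl U)
\]
form a neighbourhood of $K$. If $M$ is one of them, then
$L\cup(M\cap\cl U)\in O\cap\U$ by \eqref{eq:union}, so $M\in\G(O,\U)$.

\emph{Density.} Let $\langle W_1,\ldots,W_r\rangle$ be a nonempty basic set,
and let $J=\{i:W_i\cap U\neq\varnothing\}$. The members of $O$ that meet $W_i$
for all $i\in J$ form an open family. This family is nonempty, because
\eqref{eq:union} lets us add finitely many points of $U$ to any member of $O$.
Hence it contains some $L\in\U$. Pick $x_i\in L\cap W_i$ for $i\in J$, and any
$x_i\in W_i$ for $i\notin J$. In the second case $x_i\notin\cl U$, as $W_i$ is
open and misses $U$. So $K=\{x_1,\ldots,x_r\}$ belongs to
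$\langle W_1,\ldots,W_r\rangle$ and satisfies
$K\cap\cl U\subseteq L\in O\cap\U$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\I$ is comeager, it contains the intersection of a sequence $(\U_n)$ of
dense open subsets of $\K(X)$. As $\K(X)$ is second countable, some sequence
$(O_m)$ of nonempty basic sets is a basis for it. By Lemma~\ref{lem:main} and
the Baire category theorem,
\[
\G=\bigcap_{m,n}\G(O_m,\U_n)
\]
is a dense hereditary $G_\delta$. It remains to see that $\G\subseteq\I$.

Let $K\in\G$. The family $\up K=\{L\in\K(X):K\subseteq L\}$ is nonempty, and
it is closed because omitting a given point of $K$ is an open condition.
Suppose that $O_m=\langle U_1,\ldots,U_l\rangle$ meets $\up K$. Then $K$ lies
in $U=U_1\cup\dots\cup U_l$, so $K\cap\cl U=K$. The relation
$K\in\G(O_m,\U_n)$ now says that $O_m\cap\U_n$ meets $\up K$. Therefore every
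$\U_n\cap\up K$ is dense and open in the Polish space $\up K$. The Baire
category theorem gives $L\supseteq K$ with
$L\in\bigcap_n\U_n\subseteq\I$, and $K\in\I$ by heredity.
\end{proof}

\end{document}
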